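# Carleman estimates for the Korteweg–de Vries equation with a bounded measurable main coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loyola proved a two-parameter Carleman estimate for the KdV operator with a piecewise constant main coefficient whose jumps are monotone, and asked whether monotonicity can be removed. We prove such an estimate for every measurable coefficient bounded above and away from zero, and for every open observation set. For coefficients of bounded variation the classical weights suffice. For general coefficients we construct weights that are nonlinear in the large parameter, and we show that classical weights can fail. We deduce local controllability to trajectories for the nonlinear equation.

## 1. Introduction

Let $Q=(0,T)\times(0,L)$, and let $p=p(x)$ be measurable with $0<p_-\le p\le p_+$. Put
$$D=\sqrt p\,\partial_x,\qquad \mathcal L_0=\partial_t+\partial_xD^2,\qquad \mathcal L=\mathcal L_0+b_2D^2+b_1D+b_0,$$
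where
$$\|b_2\|_{L^\infty(Q)}+\|b_1\|_{L^\infty_tL^2_x}+\|b_0\|_{L^\infty_tL^2_x}\le R.$$
Let $\mathcal V$ be the space of functions $u$ such that $u,Du,D^2u\in L^2(0,T;H^1(0,L))$, $u_t\in L^2(Q)$ and $u(t,0)=u(t,L)=0$.

If $p$ is piecewise constant, then $\mathcal L_0=\partial_t+p\,\partial_x^3$ on each piece, and membership in $\mathcal V$ requires $u$, $\sqrt p\,u_x$ and $p\,u_{xx}$ to be continuous. These are the transmission conditions of Crépeau [6], and $\mathcal V$ is the space used in [12].

### Known results

For constant or smooth $p$, Carleman estimates were proved in [2, 5, 8]. Capistrano-Filho, Pazoto and Rosier [5] obtained internal controllability to trajectories for constant $p$. Moving intervals are treated in [4].

For discontinuous $p$, the best result I know is Loyola's [12, Theorem 1.1]. It assumes that $p$ is piecewise constant and that the following holds.

> **(M)** The observation set $\omega$ is compactly contained in one piece, and $p$ decreases across every interface as one moves towards $\omega$.

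The lower-order terms there have order at most one and bounded coefficients, and the constants depend on the interfaces. Removing the monotonicity is posed as an open problem in [12, §6.2].

For the one-dimensional heat equation, monotonicity was removed in [3], and Le Rousseau [9] proved Carleman estimates for BV coefficients. Null controllability of that equation with measurable time-independent coefficients was obtained by other methods [1, 14].

### New results

Let $\omega\subset(0,L)$ be any nonempty open set, and fix $x_0\in\omega$. Take $\kappa\in(1,2)$ and a positive Lipschitz function $\beta$ with
$$0<\beta_-\le \operatorname{sgn}(x_0-x)\,\beta'(x)\le\beta_+\quad\text{a.e.},\qquad \kappa\max\beta\le2\min\beta. \tag{1.1}$$
An example is $\beta=4L-|x-x_0|$ with $\kappa=3/2$. The Fursikov–Imanuvilov weights [7] are
$$\theta=\frac1{t(T-t)},\qquad \xi=\theta e^{\lambda\beta},\qquad \eta=\theta\big(e^{\kappa\lambda\|\beta\|_\infty}-e^{\lambda\beta}\big).$$
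Given a function $\gamma(x,k)$, define
$$\Psi(t,x)=s\eta(t,x_0)+\Big|\int_{x_0}^x\gamma\big(x',s\lambda\xi(t,x')\big)\,dx'\Big|. \tag{1.2}$$
If $\gamma=k|\beta'|$, then $\Psi=s\eta$. If $\gamma\asymp k$, then $\Psi\asymp s\eta$. For $E\subset Q$ set
$$\mathcal I(E)=\iint_Ee^{-2\Psi}\big(s^5\lambda^6\xi^5|u|^2+s^3\lambda^4\xi^3|Du|^2+s\lambda^2\xi|D^2u|^2\big)\,dx\,dt.$$

**Theorem 1 (measurable coefficients).** There are a function $\gamma$, depending only on $p$ and $x_0$, and constants $C,s_0$, depending only on $L,\omega,x_0,p_\pm,\beta_\pm,R$, such that $C^{-1}k\le\gamma(x,k)\le Ck$ and
$$\mathcal I(Q)\le C\iint_Qe^{-2\Psi}|\mathcal Lu|^2\,dx\,dt+C\,\mathcal I\big((0,T)\times\omega\big) \tag{1.3}$$
for all $T>0$, $\lambda\ge1$, $s\ge s_0(T^2+T^{4/3})$ and $u\in\mathcal V$.

One may instead take $x_0\in\{0,L\}$. Then (1.3) holds for all $u\in\mathcal V$ with $Du(\cdot,x_0)=0$, with the last term replaced by
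$$C\int_0^T\big(s\lambda\xi e^{-2\Psi}|D^2u|^2\big)(t,x_0)\,dt.$$

In particular, for piecewise constant $p$ the constants do not depend on the number, positions or signs of the jumps.

**Theorem 2 (classical weights).** Suppose that $p$ has bounded variation. Let
$$\beta(x)=B-\frac{\sqrt3}2\Big|\int_{x_0}^xp^{-1/3}\Big|,$$
with $B$ large enough for (1.1) to hold. Then both estimates of Theorem 1 hold with $\Psi=s\eta$. The constants now also depend on the total variation of $p$.

For piecewise constant $p$ this is the inequality of [12, Theorem 1.1], with a different $\beta$ and without (M). It answers the question of [12, §6.2].

The next theorem shows that the weights had to be changed in both results.

**Theorem 3 (obstructions).** Let $\eta_0(x)>0$ be Lipschitz, with $\eta_0'\le-c<0$ a.e. on an open interval $J\subset(0,L)$. Suppose that, for some $N$ and all large $s$,
$$\|e^{-s\theta\eta_0}u\|_{L^2(Q)}\le s^N\|e^{-s\theta\eta_0}\mathcal L_0u\|_{L^2(Q)} \tag{1.4}$$
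for all $u\in\mathcal V$ with compact support in $(0,T)\times J$.

(a) Then $p^{1/3}|\eta_0'|$ agrees a.e. on $J$ with a nondecreasing function.

(b) There is a measurable $p$ with $\frac14\le p\le\frac94$ for which no such $\eta_0$ exists on any interval $J=(0,\varepsilon)$.

The weights of [12] make $\sqrt p\,\beta'$ continuous. For them $p^{1/3}|\eta_0'|$ jumps like $p^{-1/6}$, so (a) and its mirror image force the monotonicity in (M). By (b), Theorem 2 does not extend to all measurable $p$, whatever $\beta$ satisfying (1.1) is chosen.

Finally, let $X_T=C([0,T];L^2)\cap L^2(0,T;H^1_0)$ and consider
$$\mathcal L_0u+u_x+uu_x=\mathbf 1_\omega v,\qquad u(t,0)=u(t,L)=Du(t,L)=0,\qquad u(0)=u_0. \tag{1.5}$$

**Theorem 4 (control to trajectories).** Let $p$ be measurable with $p_-\le p\le p_+$, and let $0<T\le1$. Let $\bar u\in X_T$ solve (1.5) with $v=0$, and suppose $\sup_t\|\bar u(t)\|_{L^2}\le R$. There is $C=C(L,\omega,p_\pm,R)$ such that, whenever
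$$\|u_0-\bar u(0)\|_{L^2}\le\exp(-CT^{-2/3}),$$
some $v\in L^2((0,T)\times\omega)$ gives a solution $u\in X_T$ of (1.5) with $u(T)=\bar u(T)$.

For $T>1$ one switches the control off after time $1$. Thus Theorem 4 extends [12, Theorem 1.2] to all these $p$ and $\omega$. I do not claim that the exponent $2/3$ is optimal.

### Method and notation

Set
$$y=\int_0^xp^{-1/2},\qquad \ell=y(L),\qquad \rho(y)=\sqrt{p(x)}.$$
This change of variable is bi-Lipschitz, and
$$D=\partial_y,\qquad \rho\mathcal L_0=P:=\rho(y)\partial_t+\partial_y^3.$$
The space $\mathcal V$ becomes $L^2_t(H^3\cap H^1_0)\cap H^1_tL^2$. We work in $y$ and keep the names of all functions and sets. Write $\rho_\pm=\sqrt{p_\pm}$ and $P_\tau=\partial_y^3+i\tau\rho$.

We factor $P_\tau$ exactly into three first-order operators, using one solution of the adjoint equation. No derivative of $\rho$ appears. The main point is that the growth rate of this solution increases with $|\tau|$ at each point $y$, however rough $\rho$ is. We build the weight from this rate.

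First-order factorization is a familiar tool for Carleman estimates at interfaces [10]. The representation (2.3) below is a third-order analogue of one from Krein's theory of strings, for which see [15].

Constants in $\lesssim$ and $\asymp$ depend only on the quantities allowed in the theorem being proved. The norm $\|\cdot\|$ is the $L^2$ norm in $y$.

## 2. Monotonicity of the growth rate

For $z\in\mathbb C$, let $\phi(y,z)$ solve
$$\phi'''=z\rho\phi,\qquad \phi(0)=\phi'(0)=0,\qquad \phi''(0)=1.$$
It is entire in $z$. For $z\ge0$ and $y>0$, the numbers $\phi,\phi',\phi''$ are positive. Put $m=\phi'/\phi$ and $m_2=\phi''/\phi$.

**Lemma 2.1.** If $\operatorname{Im}z>0$ and $y>0$, the following six numbers are positive:
$$\begin{aligned}q_1&=\operatorname{Im}(\phi'\bar\phi),& q_2&=\operatorname{Im}(\phi''\bar\phi),& q_3&=\operatorname{Im}(\phi''\bar\phi'),\\ q_4&=\operatorname{Im}(z\phi\bar\phi'),& q_5&=\operatorname{Im}(z\phi\bar\phi''),& q_6&=\operatorname{Im}(z\phi'\bar\phi'').\end{aligned}$$

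*Proof.* All six vanish at $y=0$, and
$$\begin{aligned}q_1'&=q_2,& q_2'&=q_3+\rho|\phi|^2\operatorname{Im}z,& q_3'&=\rho q_4,\\ q_4'&=q_5+|\phi'|^2\operatorname{Im}z,& q_5'&=q_6,& q_6'&=\rho|z|^2q_1+|\phi''|^2\operatorname{Im}z.\end{aligned}$$
This linear system has nonnegative coefficients and sources, so Picard iteration gives $q_j\ge0$. Since $\phi''(0)=1$, we have $q_6>0$ for $y>0$. Then $q_5,q_4,\dots,q_1$ are positive in turn. ∎

In particular, $\phi(y,z)\ne0$ for $y>0$ and $z\notin(-\infty,0)$.

Take $z=ik^3$ with $k>0$. Positivity of $q_1,q_2,q_4,q_5$ says that $m$ and $m_2$ lie in the first quadrant. Also, $2\operatorname{Re}(\phi''\bar\phi)-|\phi'|^2$ has zero derivative and vanishes at $0$. Hence
$$m_2+\bar m_2=|m|^2\qquad(z=ik^3). \tag{2.1}$$

Write $d=\min(y,1/k)$. Call $G(y,k)$, defined for $k\ge0$ and measurable in $y$, a **rate function** if it has these two properties:

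- **(G1)** $G(y,0)=0$ and $c_1(k-k')\le G(y,k)-G(y,k')\le C_1(k-k')$ for $k\ge k'\ge0$, with constants $c_1,C_1>0$.
- **(G2)** $|\phi(y,ik^3)|\asymp F(y,k):=d^2\exp\int_0^yG(y',k)\,dy'$, uniformly in $y\in(0,\ell]$ and $k>0$.

**Proposition 2.2.** Every $\rho$ has a rate function, with constants depending only on $\rho_\pm$. Moreover,
$$\operatorname{Re}m(y,ik^3)\gtrsim k+1/y. \tag{2.2}$$

*Proof.* Fix $y>0$. The function $m(y,\cdot)$ is holomorphic off $(-\infty,0]$, is positive on $(0,\infty)$, and tends to $2/y$ at $0$. By Lemma 2.1 it maps the upper half-plane into itself. Every function with these properties has a Nevanlinna representation [15, Theorem 6.2]
$$m(y,z)=\frac2y+\alpha z+\int_{(0,\infty)}\frac z{z+E}\,d\nu(E). \tag{2.3}$$
Here $\alpha\ge0$, and $\nu$ is a positive measure with $\int(1+E)^{-1}d\nu<\infty$. Both depend on $y$.

*Step 1: real $z$.* We claim that
$$c_0k\le m(y,k^3)\le2/y+C_0k\qquad(k>0). \tag{2.4}$$
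The nonnegative vector $X=(k^2\phi,k\phi',\phi'')^\top$ solves
$$X'=kM_\rho X,\qquad M_\rho=\begin{pmatrix}0&1&0\\0&0&1\\\rho&0&0\end{pmatrix}.$$
The transfer matrix over an interval of length $1/k$ lies entrywise between $\exp M_{\rho_-}$ and $\exp M_{\rho_+}$. Both have positive entries. So if $ky\ge1$, the components of $X(y)$ are comparable, and $m\asymp k$.

If $ky\le1$, then $|X|\lesssim1$ on $[0,y]$, so $1\le\phi''\le1+Cky$ there. Thus $\phi\ge y^2/2$ and $\phi'\le y(1+Cky)$, which gives the upper bound. The lower bound follows from $m\ge2/y\ge2k$.

*Step 2: the measure $\nu$.* By (2.3) and (2.4), $\alpha=0$ and $\nu((0,E])\le2C_0E^{1/3}$ for all $E>0$. Consequently, for $S>1$,
$$\int_{E\notin[k^3/S,\,Sk^3]}\frac{k^3}{k^3+E}\,d\nu\lesssim(S^{-1/3}+S^{-2/3})\,k.$$
If $ky\ge K:=4/c_0$, the integral over all $E$ is at least $c_0k/2$. Fixing $S$ large, we obtain
$$\nu([k^3/S,Sk^3])\ge c_0k/4\qquad(ky\ge K). \tag{2.5}$$

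*Step 3: imaginary $z$.* Put $H(y,k)=\operatorname{Re}m(y,ik^3)-2/y$. Then
$$H=\int\frac{k^6}{k^6+E^2}\,d\nu,\qquad k\,\partial_kH=6\int\frac{k^6E^2}{(k^6+E^2)^2}\,d\nu.$$
Since $k^6/(k^6+E^2)\le2k^3/(k^3+E)$, we have $0\le H\le2C_0k$. Hence $0\le\partial_kH\le6H/k\lesssim1$. By (2.5), $\partial_kH\gtrsim1$ when $ky\ge K$. Therefore
$$G(y,k)=H(y,k)+2\min(k/K,1/y)$$
satisfies (G1). It satisfies (G2) because
$$|\phi|=\frac{y^2}2\exp\int_0^yH,\qquad \int_0^y(G-H)=2\log\max(1,ky)+O(1).$$
Finally, $\operatorname{Re}m\ge\max(G,2/y)$, which gives (2.2). ∎

By (2.2), $|\phi(\cdot,ik^3)|$ is increasing. On $[y-d,y]$ we therefore have $|\phi|\le|\phi(y)|$ and $|\phi'''|\lesssim d^{-3}|\phi(y)|$. Taylor's formula gives
$$|\phi^{(j)}(y,ik^3)|\lesssim d^{-j}|\phi(y,ik^3)|,\qquad j=1,2. \tag{2.6}$$

**Proposition 2.3.** Let $Y(y)=\frac{\sqrt3}2\int_0^y\rho^{1/3}$. For every Lipschitz function $r$ with $\rho_-\le r^3\le\rho_+$,
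$$\Big|\log\frac{|\phi(y,ik^3)|}{d^2}-kY(y)\Big|\lesssim1+\|r'\|_{L^1}+k\|r-\rho^{1/3}\|_{L^1}. \tag{2.7}$$
Consequently, the left side is $o(k)$ as $k\to\infty$, uniformly in $y$. If $\rho\in BV$, then $G=\frac{\sqrt3}2k\rho^{1/3}$ is a rate function.

*Proof.* Let $\zeta=ke^{i\pi/6}$ and $Z=\phi''+\zeta r\phi'+\zeta^2r^2\phi$. The three terms of
$$Z/\phi=m_2+\zeta rm+\zeta^2r^2$$
have arguments in $[0,2\pi/3]$. Hence
$$|Z|\asymp|\phi''|+k|\phi'|+k^2|\phi|\asymp d^{-2}|\phi|.$$
The last comparison uses (2.6) and $|m_2|\ge|m|^2/2\gtrsim d^{-2}$.

We have $Z(0)=1$ and
$$Z'=\zeta rZ+\zeta^3(\rho-r^3)\phi+r'(\zeta\phi'+2\zeta^2r\phi).$$
Thus $|(\log|Z|)'-kY'|\lesssim|r'|+k|r-\rho^{1/3}|$, and (2.7) follows by integration.

For the two consequences, let $r$ run through mollifications of $\rho^{1/3}$. They converge in $L^1$. In the BV case, $\|r'\|_{L^1}$ stays bounded by the variation of $\rho^{1/3}$. ∎

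## 3. The estimate at a fixed time frequency

**Proposition 3.1.** Let $G$ be a rate function, $0<l\le\ell$ and $\lambda\ge1$. Let $\sigma,W$ be positive Lipschitz functions on $[0,l]$ with
$$\sigma'\asymp\lambda\sigma,\qquad \sigma\ge h_0\lambda,\qquad W'/W=G(y,\sigma(y)),$$
where $h_0$ is a sufficiently large constant. For $\tau\in\mathbb R$ put $k=|\tau|^{1/3}$ and $\Lambda=\sigma+k$. Then every $U\in H^3(0,l)$ with $U(0)=U(l)=U'(l)=0$ satisfies
$$\lambda\sum_{j=0}^2\int_0^l\sigma\Lambda^{4-2j}W^2|U^{(j)}|^2\lesssim\mathcal R,$$
where
$$\mathcal R=\|WP_\tau U\|^2+(\sigma(l)-k)_+\,|W(l)U''(l)|^2.$$
The constants, including $h_0$, depend only on $\rho_\pm$, a lower bound for $l$, and the constants in (G1), (G2) and $\sigma'\asymp\lambda\sigma$.

*Proof.* By conjugation and continuity we may assume $\tau=k^3>0$. Take $\phi=\phi(\cdot,ik^3)$ and $g=P_\tau U$, and put
$$U_1=U'-\bar mU,\qquad U_2=U''-mU'+m_2U.$$
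Using $m'=m_2-m^2$ and (2.1), we obtain
$$U'=\bar mU+U_1,\qquad U_1'=(m-\bar m)U_1+U_2,\qquad (\phi U_2)'=\phi g. \tag{3.1}$$
The function $\phi U_2=\phi U''-\phi'U'+\phi''U$ vanishes at $0$, because $U(0)=0$. So $U_2=\phi^{-1}\int_0^y\phi g=O(y^{1/2})$ near $0$. Also $U_1(l)=0$ and $U_2(l)=U''(l)$.

*Step 1: estimate of $U_2$.* Let $w=W\phi U_2/F$ and $f=W\phi g/F$. By (G2), $|w|\asymp W|U_2|$ and $|f|\asymp W|g|$. Moreover,
$$w'+qw=f,\qquad q=G(y,k)-G(y,\sigma(y))+\frac2y\mathbf 1_{\{y<1/k\}}.$$

We first isolate the singular term. Put
$$\sigma_0=\sigma(0),\qquad M=\max(2,8/c_1),\qquad \delta=M/\sigma_0.$$
For large $h_0$ we have $2\delta<l$, and $\sigma\le2\sigma_0$ on $[0,2\delta]$. If $\delta\le y<1/k$, then $k\le\sigma_0/2$, and so
$$\frac2y\le\frac{c_1\sigma_0}4\le\frac{c_1}2(\sigma-k).$$
By (G1) we can therefore write
$$q=a(y)(k-\sigma)+q_0,\qquad \frac{c_1}2\le a\le C_1,\qquad q_0=\frac2y\mathbf 1_{\{y<\min(\delta,1/k)\}}.$$

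Now define
$$\varpi=2\sigma_0(2-y/\delta)_+,\qquad \mu=k-\sigma+\varpi.$$
On $[0,\delta]$ we have $\mu\ge0$, so $\mu q_0\ge0$ everywhere. Also
$$-\mu'=\sigma'+\frac{2\sigma_0^2}M\mathbf 1_{\{y<2\delta\}}\gtrsim\lambda\sigma+\varpi^2.$$
Since $\lambda\le\sigma$, it follows that
$$\mu^2-\mu'\gtrsim(k-\sigma)^2+\lambda\sigma\gtrsim\lambda\Lambda^2/\sigma. \tag{3.2}$$

Let $\tilde w,\tilde f$ be $w,f$ multiplied by $\exp(-\int_0^ya\varpi)$. This factor is comparable to $1$, because $\int\varpi=4M$. The equation becomes
$$\tilde w'+(a\mu+q_0)\tilde w=\tilde f.$$
Multiply by $2\mu\overline{\tilde w}$, take real parts and integrate. Since $\tilde w(0)=0$,
$$\int_0^l(2a\mu^2-\mu'+2\mu q_0)|\tilde w|^2=(\sigma(l)-k)|\tilde w(l)|^2+2\operatorname{Re}\int_0^l\mu\tilde f\,\overline{\tilde w}.$$
Young's inequality and (3.2) give
$$\lambda\int_0^l\sigma^{-1}\Lambda^2W^2|U_2|^2\lesssim\mathcal R. \tag{3.3}$$

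*Step 2: estimate of $U$.* Suppose $V'=\alpha V+V_1$ on $(0,l]$ and $V(l)=0$. Let $\Omega,\vartheta$ be positive functions with $\Omega'/\Omega+2\operatorname{Re}\alpha\ge\vartheta$. Then
$$(\Omega|V|^2)'\ge\tfrac12\vartheta\Omega|V|^2-2\vartheta^{-1}\Omega|V_1|^2.$$
Integrating over $(\varepsilon,l)$ and letting $\varepsilon\to0$ gives
$$\int_0^l\vartheta\Omega|V|^2\le4\int_0^l\vartheta^{-1}\Omega|V_1|^2.$$

We apply this twice in (3.1). Recall that $\sigma$ and $\Lambda$ increase, and that $W'/W\ge c_1\sigma$.

- For $V=U_1$, take $\Omega=\Lambda^2W^2$ and $\vartheta=c\sigma$. Here $\operatorname{Re}\alpha=0$.
- For $V=U$, take $\Omega=\sigma\Lambda^3W^2$ and $\vartheta=c\Lambda$. Here $\operatorname{Re}\alpha\gtrsim k$ by (2.2).

Together with (3.3), this yields
$$\lambda\int\sigma\Lambda^4W^2|U|^2\lesssim\lambda\int\sigma\Lambda^2W^2|U_1|^2\lesssim\mathcal R. \tag{3.4}$$

*Step 3: derivatives.* We have $U'''=g-ik^3\rho U$ and $\lambda\sigma\le\Lambda^2$. So (3.4) gives
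$$\lambda\int\sigma\Lambda^{-2}W^2|U'''|^2\lesssim\mathcal R.$$
Partition $(0,l)$ into intervals $I$ with $1\le\int_I\Lambda\le2$. The logarithmic derivatives of $W,\sigma,\Lambda$ are $O(\Lambda)$. Hence each of these functions is comparable to a constant on $I$, and $|I|\asymp1/\Lambda$ there. Multiply the interpolation inequality
$$|I|^{2j}\|U^{(j)}\|_{L^2(I)}^2\lesssim\|U\|_{L^2(I)}^2+|I|^6\|U'''\|_{L^2(I)}^2$$
by the value of $\lambda\sigma\Lambda^4W^2$ at a point of $I$, and sum over $I$. ∎

## 4. Proof of Theorems 1 and 2

Let $G$ and $\check G$ be rate functions for $\rho$ and $\check\rho=\rho(\ell-\cdot)$. Define
$$\gamma(x,k)=p(x)^{-1/2}\begin{cases}G(y(x),k),&x<x_0,\\ \check G(\ell-y(x),k),&x>x_0.\end{cases}$$
For Theorem 1, take the rate functions of Proposition 2.2. For Theorem 2, take those of Proposition 2.3. In the latter case $\gamma=\frac{\sqrt3}2kp^{-1/3}=k|\beta'|$, so $\Psi=s\eta$.

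*Step 1: time-independent weights.* Put $A=e^{\kappa\lambda\|\beta\|_\infty}$. For a number $h\ge h_0$ define
$$\sigma_h=h\lambda e^{\lambda\beta},\qquad W_h=\exp\Big(-h\big(A-e^{\lambda\beta(x_0)}\big)-\Big|\int_{x_0}^x\gamma(x',\sigma_h(x'))\,dx'\Big|\Big).$$
Let $y_0=y(x_0)$. The pair $(\sigma_h,W_h)$ satisfies the hypotheses of Proposition 3.1 on $(0,y_0)$. It also satisfies them on $(y_0,\ell)$ after the reflection $y\mapsto\ell-y$, which replaces $(\rho,\tau)$ by $(\check\rho,-\tau)$.

Let $U\in H^3\cap H^1_0(0,\ell)$. Take a smooth cutoff $\psi$ that vanishes near $y_0$ and equals $1$ outside a compact subset of $\omega$. Apply Proposition 3.1 to $\psi U$ on both sides of $y_0$. The commutator $[\partial_y^3,\psi]$ has order two and is supported in $\omega$. Since $\Lambda\ge\sigma_h$, we obtain, uniformly in $\tau$,
$$\lambda\sum_{j=0}^2\int_0^\ell\sigma_h^{5-2j}W_h^2|U^{(j)}|^2\lesssim\|W_hP_\tau U\|^2+\lambda\sum_{j=0}^2\int_\omega\sigma_h^{5-2j}W_h^2|U^{(j)}|^2. \tag{4.1}$$

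In the boundary case no cutoff is needed, and the last term is replaced by $(\sigma_hW_h^2|U''|^2)(y_0)$. The rest of the proof is the same in both cases.

*Step 2: localization in time.* Let $h(t)=s\theta(t)$. Then $W:=W_{h(t)}=e^{-\Psi}$ and $\sigma:=\sigma_{h(t)}=s\lambda\xi$. We have $\theta\ge4/T^2$ and $|\theta'|\le T\theta^2$. So $s\ge s_0(T^2+T^{4/3})$ implies
$$h(t)\ge4s_0,\qquad |h'(t)|^2\le s_0^{-3}h(t)^5. \tag{4.2}$$
By (G1) and (1.1),
$$|\log W_h-\log W_{\tilde h}|\lesssim|h-\tilde h|\Big(A+\int_0^L\lambda e^{\lambda\beta}\,dx\Big)\lesssim A|h-\tilde h|. \tag{4.3}$$

Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\chi(\cdot-n)^2=1$, and put $\chi_n(t)=\chi(Ah(t)-n)$. Then
$$\chi_n\in C_c^\infty(0,T),\qquad \sum_n\chi_n^2=1,\qquad \sum_n|\chi_n'|^2\lesssim A^2|h'|^2.$$
On the support of $\chi_n$ we have $|h(t)-n/A|\le1/A\le1$. For large $s_0$, it follows that $n/A\ge h_0$ whenever $\chi_n\not\equiv0$. Moreover, $\sigma\asymp\sigma_{n/A}$ on that support, and $W\asymp W_{n/A}$ there by (4.3).

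Apply (4.1) with $h=n/A$ to the Fourier transform in time of $\chi_nu$. Integrate in $\tau$, use Plancherel's theorem, and sum over $n$. Since $P(\chi_nu)=\chi_nPu+\rho\chi_n'u$, we get
$$\mathcal I(Q)\lesssim\iint W^2|Pu|^2+\mathcal I\big((0,T)\times\omega\big)+\iint A^2|h'|^2W^2|u|^2.$$
By (1.1), $A^2\le e^{5\lambda\beta}$. Hence (4.2) gives $A^2|h'|^2\le s_0^{-3}\sigma^5$. The quantity $\mathcal I(Q)$ is finite because $\sigma^5W^2$ is bounded. So the last term is absorbed when $s_0$ is large.

*Step 3: lower-order terms.* For $j=0,1$ and a.e. $t$, the embedding $H^1\subset L^\infty$ gives
$$\|Wb_j\partial_y^ju\|\lesssim R\|W\partial_y^ju\|_{L^\infty}\lesssim R\big(\|\sigma W\partial_y^ju\|+\|W\partial_y^{j+1}u\|\big).$$
Also $\|Wb_2u_{yy}\|\le R\|Wu_{yy}\|$. Since $\lambda\sigma\ge4s_0$,
$$\iint W^2|(\mathcal L-\mathcal L_0)u|^2\lesssim R^2s_0^{-1}\mathcal I(Q).$$
This term is absorbed as well, which proves Theorems 1 and 2. ∎

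## 5. Proof of Theorem 3

Put $\theta_0=\theta(T/2)=\min\theta$. Fix $\chi\in C_c^\infty(0,T)$ equal to $1$ on $[T/4,3T/4]$. We test (1.4) on functions
$$u=\chi(t)\psi(y)e^{ik^3t}U(y),\qquad P_{k^3}U=0,$$
where $\psi$ is a cutoff. Complex test functions are allowed because $P$ is real. We have
$$Pu=e^{ik^3t}\big(\rho\chi'\psi U+\chi[\partial_y^3,\psi]U\big).$$

**(a)** Since $dY/dx=\frac{\sqrt3}2p^{-1/3}$, the claim is that $-\eta_0$ is a convex function of $Y$ on $J$. Suppose it is not. Then its graph rises above some chord, whose slope $\alpha$ is positive. So there are $y_1<y_2$ in $J$ such that $f=-\eta_0-\alpha Y$ satisfies
$$f(y_1)=f(y_2)<f_*:=\max_{[y_1,y_2]}f.$$
Choose $\psi\in C_c^\infty(y_1,y_2)$ equal to $1$ near all points of $[y_1,y_2]$ where $f=f_*$. Take
$$k=\alpha s\theta_0,\qquad U(y)=e^{-kY(\ell)}\check\phi(\ell-y,ik^3),$$
where $\check\phi$ is associated with $\check\rho$. Then $P_{k^3}U=0$. By Proposition 2.3 and (2.6), on $[y_1,y_2]$ we have $|U|=e^{-kY+o(k)}$ and $|U^{(j)}|\lesssim k^j|U|$ for $j\le2$. Therefore
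$$e^{-s\theta\eta_0}|U|=\exp\big(s\theta_0f-s(\theta-\theta_0)\eta_0+o(s)\big).$$

The left side of (1.4) is thus at least $\exp(s\theta_0f_*-o(s))$. On the support of $Pu$, either $f\le f_*-c$ or $\theta\ge\theta_0+c$, for some $c>0$. So the right side is at most $\exp(s\theta_0f_*-c's)$ for some $c'>0$ and all large $s$. This is a contradiction.

**(b)** Let $\varepsilon_n=4^{-n}L$ and $k_n=\varepsilon_n^{-2}$ for $n\ge1$. Divide $(2\varepsilon_n,3\varepsilon_n)$ into $2N_n$ equal intervals, and let $\rho$ equal $\frac12$ and $\frac32$ on them alternately. Put $\rho=1$ elsewhere in $(0,L)$. Define $p$ by $x=\int_0^y\rho$ and $p(x)=\rho(y)^2$. Note that $\int_0^L\rho=L$.

Let $U_n$ solve $P_{k_n^3}U_n=0$ on $[\varepsilon_n,3\varepsilon_n]$ and equal $\exp(-k_ne^{i\pi/6}y)$ on $[\varepsilon_n,2\varepsilon_n]$. For fixed $n$ and $N_n\to\infty$, $\rho$ tends weak-* to $1$ on $[\varepsilon_n,3\varepsilon_n]$. By Arzelà–Ascoli and uniqueness for the limit equation, $U_n$ tends to the same exponential in $C^2([\varepsilon_n,3\varepsilon_n])$. Fix $N_n\ge n$ so large that
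$$\tfrac12\le k_n^{-j}e^{\sqrt3k_ny/2}|U_n^{(j)}(y)|\le2\qquad(j\le2,\ \varepsilon_n\le y\le3\varepsilon_n).$$

Suppose (1.4) holds on $J=(0,\varepsilon)$. By (a), $-\partial_y\eta_0=g\rho^{1/3}$ with $g$ monotone. So $g$ has a limit $g_0>0$ at $0$. By strict concavity,
$$\vartheta:=\tfrac12\big((1/2)^{1/3}+(3/2)^{1/3}\big)<1.$$
Choose $s=s_n$ by $s\theta_0g_0(1+\vartheta)=\sqrt3k_n$. Uniformly on $[\varepsilon_n,3\varepsilon_n]$,
$$-s\theta_0\eta_0+\log|U_n|=c_n-\tfrac12(1-\vartheta)s\theta_0g_0|y-2\varepsilon_n|+o(s\varepsilon_n),$$
where $c_n$ is the value of the left side at $2\varepsilon_n$. Note that $s\varepsilon_n\asymp\sqrt s$.

Take $\psi\in C_c^\infty(\varepsilon_n,3\varepsilon_n)$ equal to $1$ for $|y-2\varepsilon_n|\le\varepsilon_n/2$, with $|\psi^{(j)}|\lesssim\varepsilon_n^{-j}$. For large $n$, the right side of (1.4) is at most $e^{c_n-c\sqrt s}$. Integrating over a square of side $1/s$ centred at $(T/2,2\varepsilon_n)$ shows that the left side is $\gtrsim s^{-1}e^{c_n}$. This is a contradiction. ∎

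## 6. Proof of Theorem 4

We may assume that $\omega$ is an interval. After absorbing $\rho$ into $v$, equation (1.5) reads
$$Pu+u_y+uu_y=\mathbf 1_\omega v.$$

### 6.1 The linear problems

Consider $-\rho^{-1}\partial_y^3$ in $L^2(\rho\,dy)$, with domain $\{U\in H^3\cap H^1_0:U'(\ell)=0\}$. It is dissipative and has a bounded inverse, so it generates a contraction semigroup. Classical real solutions of $Pz=f$ satisfy
$$\frac d{dt}\int(1+y)\rho z^2+3\|z_y\|^2+z_y(t,0)^2=2\int(1+y)zf. \tag{6.1}$$
By density, this defines solutions for $z(0)\in L^2$ and $f\in L^1_tL^2+L^2_tH^{-1}$, with
$$\|z\|_{X_T}\lesssim\|z(0)\|+\|f\|_{L^1_tL^2+L^2_tH^{-1}}. \tag{6.2}$$
Lower-order and nonlinear terms are always treated as part of $f$.

From $\|z\|_{L^\infty}^2\le2\|z\|\|z_y\|$ we get
$$\|(bz)_y\|_{L^2_tH^{-1}}\lesssim\|b\|_{L^4_tL^2}\|z\|_{X_T}\le T^{1/4}\|b\|_{L^\infty_tL^2}\|z\|_{X_T}. \tag{6.3}$$
By contraction on short time intervals, $Pz+(bz)_y=f$ is uniquely solvable in $X_T$. For $T\le1$ its solution satisfies (6.2), with a constant depending on $\|b\|_{L^\infty_tL^2}$. This also gives uniqueness for (1.5), since the difference of two solutions solves such an equation.

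The backward problem $P\varphi=g$ has boundary conditions $\varphi(t,0)=\varphi(t,\ell)=\varphi_y(t,0)=0$. The map $(t,y)\mapsto(T-t,\ell-y)$ reduces it to a forward problem. Integration by parts and density give
$$\Big[\int\rho z\varphi\,dy\Big]_0^T=\int_0^T\big(\langle Pz,\varphi\rangle+\langle P\varphi,z\rangle\big)\,dt. \tag{6.4}$$

**Proposition 6.1.** Let $T\le1$ and $\|b\|_{L^\infty_tL^2}\le R$. For every $z_0\in L^2$ there is a control $v$ with
$$\|v\|_{L^2((0,T)\times\omega)}\le\exp(CT^{-2/3})\|z_0\|$$
such that the solution of $Pz+(bz)_y=\mathbf 1_\omega v$, $z(0)=z_0$, satisfies $z(T)=0$. Here $C=C(L,\omega,p_\pm,R)$.

*Proof.* Fix $\lambda=1$ and the example $\beta$ given after (1.1). Then $\sigma_h\asymp h$, $e^{-C_2h}\le W_h\le1$ and $|W_h'|\lesssim hW_h$.

*Step 1: removing derivatives from the observation.* As in [5], we use the smoothing effect, here at fixed frequency. We claim that there is $M$ such that
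$$h^5\|W_hU\|^2+h\|W_hU'\|_{H^{3/4}}^2\lesssim\|W_hP_\tau U\|^2+e^{2Mh}\|U\|_{L^2(\omega)}^2 \tag{6.5}$$
for all $h\ge h_0$, $\tau\in\mathbb R$ and $U\in H^3\cap H^1_0$ with $U'(0)=0$.

Apply Proposition 3.1 to $U(\ell-\cdot)$, with $l=\ell$, $\lambda=1$ and $\sigma=h_0e^y$. For $k=|\tau|^{1/3}\ge h_0e^\ell$ the boundary term vanishes, so
$$k^2\|U\|+k\|U'\|+\|U''\|\lesssim\|P_\tau U\|.$$
By interpolation between $L^2$ and $H^1$, the left side of (6.5) is then
$$\lesssim h^5k^{-1/2}e^{2C_2h}\|W_hP_\tau U\|^2.$$
This proves (6.5) for $k\ge e^{Nh}$, where $N$ is a large constant.

For $k<e^{Nh}$ we use (4.1), whose left side dominates that of (6.5). Its local term is $\lesssim h^5\|U\|_{H^2(\omega)}^2$. For $0<\varepsilon\le1$,
$$\|U\|_{H^2(\omega)}\lesssim\varepsilon\|U'''\|_{L^2(\omega)}+\varepsilon^{-2}\|U\|_{L^2(\omega)}\lesssim\varepsilon\|P_\tau U\|+(k^3+\varepsilon^{-2})\|U\|_{L^2(\omega)}.$$
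Taking $\varepsilon=e^{-Nh}$ proves (6.5).

*Step 2: observability for bounded $b$.* Assume in addition that $b\in L^\infty$. For each $\varphi(T)\in L^2$, the backward problem $P\varphi=-b\varphi_y$ has a solution in $X_T$, by (6.2) and contraction. We have
$$\int|b\varphi\varphi_y|\,dy\lesssim R\|\varphi\|^{1/2}\|\varphi_y\|^{3/2}.$$
The reflected form of (6.1), Young's inequality and Gronwall's lemma give
$$\|\varphi(0)\|\lesssim\|\varphi(t)\|\qquad(0\le t\le T), \tag{6.6}$$
with a constant independent of $\|b\|_{L^\infty}$.

Multiply (6.5) by $e^{-2Mh}$ and put $V_h=e^{-Mh}W_h$. These weights also satisfy (4.3), and $A$ is now a constant. We repeat Step 2 of Section 4 with $s=2s_0T^{4/3}$, for which (4.2) holds.

Each $\chi_n\varphi$ is a mild solution with compact support in time and an $L^2$ source. Since the generator is closed, its Fourier transform in time lies in the domain and solves the transformed equation. So (6.5) applies to it. Use Plancherel's theorem in $H^{3/4}$, then the embedding $H^{3/4}\subset L^\infty$, and sum over $n$. With $V=V_{h(t)}$ this gives
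$$\int_0^T\big(h^5\|V\varphi\|^2+h\|V\varphi_y\|_{L^\infty}^2\big)\,dt\lesssim\int_0^T\big(\|Vb\varphi_y\|^2+|h'|^2\|V\varphi\|^2\big)\,dt+\|\varphi\|_{L^2((0,T)\times\omega)}^2.$$
The right side is finite. Its first integral is absorbed for large $s_0$, by (4.2) and $\|Vb\varphi_y\|\le R\|V\varphi_y\|_{L^\infty}$.

On $[T/4,3T/4]$ we have $h\lesssim T^{-2/3}$, hence $V\ge\exp(-CT^{-2/3})$. With (6.6) we conclude that
$$\|\varphi(0)\|\le\exp(CT^{-2/3})\|\varphi\|_{L^2((0,T)\times\omega)}.$$
By the Riesz representation theorem, there is $v$ with the required bound such that
$$\int_0^T\!\!\int_\omega v\varphi=-\int\rho z_0\varphi(0)$$
for all these $\varphi$. Then (6.4) gives $z(T)=0$.

*Step 3: general $b$.* Let $b^{(n)}$ be the truncation of $b$ at height $n$, and let $v_n,z_n$ be the corresponding controls and solutions. They are bounded in $L^2$ and $X_T$ respectively, and
$$Pz_n+(bz_n)_y=\mathbf 1_\omega v_n+\big((b-b^{(n)})z_n\big)_y.$$
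Since $b^{(n)}\to b$ in $L^4_tL^2$, the last term tends to $0$ in $L^2_tH^{-1}$ by (6.3). The final state is a continuous affine function of the source. Hence any weak limit of $(v_n)$ is the required control. ∎

### 6.2 The nonlinear equation

We use a time iteration in the spirit of [11, 13]. With $b=1+\bar u$, the difference $w=u-\bar u$ must solve
$$Pw+(bw)_y+\tfrac12(w^2)_y=\mathbf 1_\omega v.$$
Split $(0,T)$ into consecutive intervals $(t_{n-1},t_n)$ of lengths $T_n=2^{-n}T$, $n\ge1$. Put $e_n=\|w(t_{n-1})\|$.

On the $n$-th interval, use the control of Proposition 6.1 for the datum $w(t_{n-1})$. Let $z$ be the corresponding linear solution, so that $z(t_n)=0$. Write $X$ for the energy space on this interval. If $\|z\|_X$ is small, then (6.2), (6.3) and a contraction give a nonlinear solution with $\|w-z\|_X\lesssim\|z\|_X^2$.

Put $K_n=\exp(C_*T_n^{-2/3})$. For $C_*$ large enough, the condition $K_ne_n\le1$ therefore implies
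$$\|w\|_X+\|v\|_{L^2((t_{n-1},t_n)\times\omega)}\le K_ne_n,\qquad e_{n+1}\le(K_ne_n)^2.$$

Assume $e_1\le K_1^{-5}$, which is the smallness condition of Theorem 4. We have $K_{n+1}=K_n^{2^{2/3}}$ and $5\cdot2^{2/3}<8$. So $e_n\le K_n^{-5}$ implies
$$e_{n+1}\le K_n^{-8}\le K_{n+1}^{-5}.$$
By induction, $K_ne_n\le K_n^{-4}$ for every $n$, and this sequence is summable. Hence $v\in L^2((0,T)\times\omega)$, $w\in X_T$ and $w(T)=0$. ∎
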